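\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{A short proof of stability for a Pauli game with few questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
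De la Salle constructed non-local games with $O(N^2)$ questions in which every synchronous strategy of value $1-\varepsilon$ is $O(\varepsilon)$-close to one that uses the Pauli measurements on $N$ qubits. We give a short and self-contained proof of this theorem. It needs neither the Gowers--Hatami theorem nor the representation theory of the Heisenberg group. The point is that the range projection of the swap isometry is block diagonal, and that one of its blocks can be taken as the multiplicity space of the Pauli matrices.
\end{abstract}
\maketitle

This note gives a simpler proof of the main theorem of de la Salle's paper \cite[Theorem 3.11]{dlS}, stated below as Theorem~\ref{thm:main}. The theorem provides a game with $O(N^2)$ questions and $2^N$ answers that certifies the Pauli measurements in dimension $2^N$, with an error that is linear in the losing probability and independent of $N$. It simplifies the question reduction step of \cite{MIPRE}, and the game has since been used in \cite{CVY} and in the refutation of the Aldous--Lyons conjecture \cite[\S 3.8]{BCV}.

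The proof in \cite{dlS} has three steps. The game forces two representations $U,V$ of $(\Z/2\Z)^N$ to almost satisfy a few of the Pauli commutation relations. A spectral gap argument extends this to all the relations, on average. Finally $U$ and $V$ are rounded to exact Pauli matrices, acting on a space of almost the same size. The last step is by far the longest. It goes through an average version of the stability theorem of Gowers and Hatami \cite{GH,DOT}, which is then refined to subgroups and to a central extension.

Our contribution is a direct argument for this step (Theorem~\ref{thm:rounding}). Let $(q_z)$ be the spectral projections of $V$. The column $W=(U(z)q_z)_z$ is the swap isometry of self-testing \cite{MY,MYS}; see \cite{NV,NZ} for other many-qubit versions. It is well known that $W$ almost intertwines $U,V$ with the Pauli matrices. But its target is $2^N$ times too large, and the difficulty is to find a Pauli-invariant subspace of the right size. We observe that $WW^*$ is diagonal, that its entries are the projections $U(z)q_zU(z)$, and that the average defect in the commutation relations measures exactly how far these entries are from each other. So it is enough to replace all of them by a well-chosen one.

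For the first two steps we keep the ideas of \cite{dlS}, in a more economical form, and we give full proofs. Apart from basic facts on von Neumann algebras, the only result that we quote is Hoeffding's inequality for random signs. We do not discuss the results of \cite{dlS} on products of stable groups, which are independent of the game.

Section~\ref{sec:prelim} fixes notation and recalls the spectral gap argument. Section~\ref{sec:main} contains the rounding theorem. In Section~\ref{sec:games} we define the game, prove Theorem~\ref{thm:main} and compare the proof with earlier work.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation for matrices and von Neumann algebras}
Fix $N\geq 1$. Let $H=(\Z/2\Z)^N$, written additively, with the pairing $\langle a,b\rangle=(-1)^{\sum_i a_ib_i}$. The symbol $\E_a$ stands for the uniform average over $a\in H$. The rows and columns of $M_{2^N}(\C)$ are indexed by $H$, its matrix units are $e_{y,z}$ and its normalized trace is $\tr$.

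Throughout, $\cM$ is a von Neumann algebra and $\tau$ is a faithful normal tracial state on it. The trace $\Tr\otimes\tau$ of $\cM_\infty=B(\ell_2)\overline\otimes\cM$ is also written $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$. Labelling the first $2^N$ basis vectors of $\ell_2$ by $H$, we have inclusions of corners
\[\cM=e_{0,0}\otimes\cM\subset M_{2^N}(\C)\otimes\cM\subset\cM_\infty,\]
and we write $1_\cM=e_{0,0}\otimes1$. Note that $\|\sum e_{y,z}\otimes x_{y,z}\|_2^2=\sum\|x_{y,z}\|_2^2$. We will use the polar decomposition, the fact that multiplication by a contraction does not increase $\|\cdot\|_2$, and Kaplansky's formula $\tau(p-p\wedge f)=\tau(p\vee f-f)$ for projections $p,f\in\cM$; see \cite{Takesaki}.

\subsection{Fourier transform and Pauli matrices}
A PVM is a finite family of projections with sum $1$. If $(p_y)_{y\in H}$ and $(q_z)_{z\in H}$ are PVMs in $\cM$, then
\begin{equation}\label{eq:UV}
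U(a)=\sum_y\langle a,y\rangle p_y,\qquad V(b)=\sum_z\langle b,z\rangle q_z
\end{equation}
are representations of $H$ by self-adjoint unitaries. We put
\[\Delta(a,b)=\|U(a)V(b)-\langle a,b\rangle V(b)U(a)\|_2^2,\]
and we call $\E_{a,b}\Delta(a,b)$ the \emph{defect} of the pair $(p,q)$.

The Pauli PVMs in $M_{2^N}(\C)$ are
\[\tau^X_y=\bigotimes_{i=1}^N\frac12\begin{pmatrix}1&(-1)^{y_i}\\(-1)^{y_i}&1\end{pmatrix},\qquad \tau^Z_z=e_{z,z}.\]
The representations attached to them by \eqref{eq:UV} are
\[\sigma^X(a)=\sum_z e_{z+a,z},\qquad\sigma^Z(b)=\sum_z\langle b,z\rangle e_{z,z},\]
and $\sigma^X(a)\sigma^Z(b)=\langle a,b\rangle\sigma^Z(b)\sigma^X(a)$. We pass between PVMs and representations by Parseval's identity: for any family $(x_z)_{z\in H}$ in $\cM$,
\begin{equation}\label{eq:parseval}
\E_b\Big\|\sum_z\langle b,z\rangle x_z\Big\|_2^2=\sum_z\|x_z\|_2^2.
\end{equation}

\subsection{Spectral gap}
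For a probability measure $\nu$ on $H$ whose support generates $H$, define $\kappa(\nu)<\infty$ by
\[\frac1{\kappa(\nu)}=\min_{v\in H\setminus\{0\}}\int(1-\langle a,v\rangle)\,d\nu(a).\]
The next lemma is the classical existence of good linear codes, and a special case of \cite{AR}.

\begin{lemma}\label{lem:code}
There is a probability measure $\nu$ on $H$ with $|\supp\nu|\leq6N$ and $\kappa(\nu)\leq2$.
\end{lemma}
\begin{proof}
Let $\nu$ be the empirical measure of $K=6N$ independent uniform elements of $H$. For $v\neq0$, the number $\int\langle a,v\rangle d\nu(a)$ is a mean of $K$ independent uniform signs. By Hoeffding's inequality \cite{Hoeffding}, such a mean exceeds $\frac12$ with probability at most $e^{-K/8}<2^{-N}$. So with positive probability this happens for no $v\neq 0$.
\end{proof}

The following inequality is due to de la Salle \cite[Corollary 2.5]{dlS}. The proof is his, written in Fourier coordinates.

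\begin{lemma}\label{lem:gap}
Let $\nu,\nu'$ be probability measures on $H$ with generating supports. For any two PVMs $p,q$ in $\cM$ indexed by $H$,
\[\E_{a,b}\Delta(a,b)\leq\kappa(\nu)\kappa(\nu')\iint\Delta(a,b)\,d\nu(a)\,d\nu'(b).\]
\end{lemma}
\begin{proof}
Use the identity $\|x\|_2^2=\sum_{y,z}\|p_yxp_z\|_2^2$ for $x=U(a)V(b)-\langle a,b\rangle V(b)U(a)$. Since $p_yxp_z=(\langle a,y\rangle-\langle a,b+z\rangle)p_yV(b)p_z$, it gives
\[\Delta(a,b)=2\sum_{y,z}(1-\langle a,y+z+b\rangle)\,\|p_yV(b)p_z\|_2^2.\]
For every $v\in H$, including $v=0$, we have $\E_a(1-\langle a,v\rangle)\leq\kappa(\nu)\int(1-\langle a,v\rangle)d\nu(a)$. Hence $\E_a\Delta(a,b)\leq\kappa(\nu)\int\Delta(a,b)d\nu(a)$ for every $b$. Exchanging the roles of $p$ and $q$ gives $\E_b\Delta(a,b)\leq\kappa(\nu')\int\Delta(a,b)d\nu'(b)$ for every $a$. Apply these two inequalities in turn.
\end{proof}

\section{The main estimate}\label{sec:main}
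The following theorem takes the place of all the approximate representation theory in \cite{dlS}.

\begin{theorem}\label{thm:rounding}
Let $(p_y)_{y\in H}$ and $(q_z)_{z\in H}$ be PVMs in $\cM$, with defect $\delta$. There are a projection $r\in\cM$ and, with $P=1\otimes r\in M_{2^N}(\C)\otimes\cM$, a partial isometry $w\in P\cM_\infty1_\cM$ such that
\begin{gather}
\tau(1_\cM-w^*w)+\tau(P-ww^*)\leq\delta,\label{eq:traces}\\
\sum_y\|p_y-w^*(\tau^X_y\otimes r)w\|_2^2\leq9\delta,\qquad
\sum_z\|q_z-w^*(\tau^Z_z\otimes r)w\|_2^2\leq4\delta.\label{eq:close}
\end{gather}
\end{theorem}

We begin with a standard property of the polar decomposition.

\begin{lemma}\label{lem:polar}
Let $W\in\cM_\infty$ satisfy $W^*W=1_\cM$, and let $P\in\cM_\infty$ be a projection of finite trace with $\|WW^*-P\|_2^2\leq\delta$. There is a partial isometry $w\in P\cM_\infty1_\cM$ that satisfies \eqref{eq:traces} and $\|W-w\|_2^2\leq\delta$.
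\end{lemma}
\begin{proof}
Let $PW=wT$ be the polar decomposition, so that $w\in P\cM_\infty1_\cM$, $T^2=W^*PW$ and $T=w^*PW=w^*W$. We have
\begin{align*}
\|WW^*-P\|_2^2&=1+\tau(P)-2\tau(T^2),\\
\tau(1_\cM-w^*w)+\tau(P-ww^*)&=1+\tau(P)-2\tau(w^*w),\\
\|W-w\|_2^2&=1+\tau(ww^*)-2\tau(T).
\end{align*}
As $T$ is a positive contraction with support $w^*w$, we have $T^2\leq T\leq w^*w$. Also $ww^*\leq P$. So each of the last two lines is at most the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
With $U,V$ as in \eqref{eq:UV}, define
\[W=\sum_ze_{z,0}\otimes U(z)q_z,\qquad r_z=U(z)q_zU(z).\]
Each $r_z$ is a projection. Since $q$ is a PVM,
\begin{equation}\label{eq:W}
W^*W=1_\cM,\qquad W^*(\sigma^Z(b)\otimes1)W=V(b),\qquad WW^*=\sum_ze_{z,z}\otimes r_z.
\end{equation}

Put $d_{a,z}=U(a)q_z-q_{z+a}U(a)$. Then $U(a)V(b)-\langle a,b\rangle V(b)U(a)=\sum_z\langle b,z\rangle d_{a,z}$, so $\delta=\E_a\sum_z\|d_{a,z}\|_2^2$ by \eqref{eq:parseval}. We read this equality in two ways. First,
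\[U(z+a)d_{a,z}=U(z)q_z-U(z+a)q_{z+a}U(a)\]
is the entry in row $z+a$ of the column $(\sigma^X(a)\otimes1)W-WU(a)$. Therefore
\begin{equation}\label{eq:intertwine}
\E_a\|W^*(\sigma^X(a)\otimes1)W-U(a)\|_2^2\leq\E_a\|(\sigma^X(a)\otimes1)W-WU(a)\|_2^2=\delta.
\end{equation}
Second, $U(z+a)d_{a,z}U(z)=r_z-r_{z+a}$. Therefore
\begin{equation}\label{eq:key}
\E_y\sum_z\|r_z-r_y\|_2^2=\delta.
\end{equation}

Choose $y$ for which the sum in \eqref{eq:key} is at most $\delta$, and set $r=r_y$ and $P=1\otimes r$. By \eqref{eq:W} this choice means that $\|WW^*-P\|_2^2\leq\delta$. Lemma~\ref{lem:polar} provides $w$ satisfying \eqref{eq:traces} and $\|W-w\|_2\leq\sqrt\delta$. For every unitary $u\in M_{2^N}(\C)$ we have $w^*(u\otimes r)w=w^*(u\otimes1)w$, and hence
\[\|w^*(u\otimes r)w-W^*(u\otimes1)W\|_2\leq2\sqrt\delta.\]
Together with \eqref{eq:intertwine}, \eqref{eq:W} and the triangle inequality, this gives
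\[\E_a\|U(a)-w^*(\sigma^X(a)\otimes r)w\|_2^2\leq9\delta,\qquad\E_b\|V(b)-w^*(\sigma^Z(b)\otimes r)w\|_2^2\leq4\delta.\]
By \eqref{eq:parseval}, these are the inequalities \eqref{eq:close}.
\end{proof}

\section{Application to games and strategies}\label{sec:games}
The definitions are those of \cite[Section 3]{dlS}. A game $(\cX,\mu,A,D)$ consists of a finite set of questions $\cX$, a probability measure $\mu$ on $\cX\times\cX$, finite answer sets $A(x)$, and a predicate $D(x,y,a,b)\in\{0,1\}$. The predicate is defined for $(x,y)\in\supp\mu$, and $D(x,y,a,b)=D(y,x,b,a)$ when both sides make sense. The weight of a single question is $\mu(x)=\frac12\sum_y(\mu(x,y)+\mu(y,x))$. A synchronous strategy in $(\cM,\tau)$ assigns to each question $x$ a PVM $(p^x_a)_{a\in A(x)}$ in $\cM$. Its value is
\[\int\sum_{a,b}D(x,y,a,b)\,\tau(p^x_ap^y_b)\,d\mu(x,y).\]

\begin{definition}\label{def:close}
Let $(p^x_a)$ be a synchronous strategy in $(\cM,\tau)$, and $(\tilde p^x_a)$ one in $(P\cM_\infty P,\tau/\tau(P))$, where $P\in\cM_\infty$ is a nonzero projection of finite trace. They are \emph{$\varepsilon$-close} if, for some partial isometry $w\in P\cM_\infty1_\cM$, the three numbers
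\[\tau(1_\cM-w^*w),\qquad\frac{\tau(P-ww^*)}{\tau(P)},\qquad\sum_x\mu(x)\sum_{a\in A(x)}\|p^x_a-w^*\tilde p^x_aw\|_2^2\]
are at most $\varepsilon$.
\end{definition}

Our games have two distinguished questions $PX$ and $PZ$, both with answer set $H$. By a \emph{Pauli strategy} we mean a synchronous strategy in a tracial von Neumann algebra $(M_{2^N}(\C)\otimes\cN,\tr\otimes\tau')$ whose PVMs for $PX$ and $PZ$ are $(\tau^X_y\otimes1_\cN)_y$ and $(\tau^Z_z\otimes1_\cN)_z$. In this language Theorem~\ref{thm:rounding} reads as follows.

\begin{corollary}\label{cor:strategies}
Assume that every question other than $PX,PZ$ has at most four answers. If $(p^x_a)$ is a synchronous strategy and $(p^{PX},p^{PZ})$ has defect $\delta$, then $(p^x_a)$ is $9\delta$-close to a Pauli strategy.
\end{corollary}
\begin{proof}
If $\delta\geq1$, take any Pauli strategy in $M_{2^N}(\C)\otimes\cM$ and $w=0$; the three numbers in Definition~\ref{def:close} are then equal to $1$. Otherwise take $r,P,w$ from Theorem~\ref{thm:rounding}, and put $f=w^*w$ and $\alpha=\tau(1_\cM-f)\leq\delta<1$. Then $\tau(P)\geq1-\alpha>0$, and by \eqref{eq:traces}
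\[\tau(P-ww^*)\leq\delta-\alpha\leq\delta(1-\alpha)\leq\delta\,\tau(P).\]
We have $P\cM_\infty P=M_{2^N}(\C)\otimes\cN$ for $\cN=r\cM r$, with $\tau'=\tau/\tau(r)$, and \eqref{eq:close} deals with the questions $PX$ and $PZ$.

It remains to carry over the PVM of any other question $x$. The projections $g_a=p^x_a\wedge f$ are pairwise orthogonal and lie under $f$, and $\tau(p^x_a-g_a)\leq\alpha\leq\delta$ by Kaplansky's formula. Fix an answer $a_0$. Put $\tilde p^x_a=wg_aw^*$ for $a\neq a_0$, and $\tilde p^x_{a_0}=P-\sum_{a\neq a_0}\tilde p^x_a$. This is a PVM in $P\cM_\infty P$, and
\[p^x_a-w^*\tilde p^x_aw=\begin{cases}p^x_a-g_a&\text{if }a\neq a_0,\\(1_\cM-f)-\sum_{b\neq a_0}(p^x_b-g_b)&\text{if }a=a_0.\end{cases}\]
In the first case this is a projection of trace at most $\delta$. In the second it is a difference of two projections of traces at most $\delta$ and $3\delta$, so its squared norm is at most $4\delta$. The squared norms thus add up to at most $7\delta$.
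\end{proof}

\subsection{The game}
As in \cite{NV,MIPRE,dlS}, we test the Pauli relations with the magic square of Mermin and Peres \cite{Mermin,Peres}. We make two small changes. The sign of the last column varies, so that one square tests commutation as well as anticommutation. And the questions $PX$ and $PZ$ themselves serve as two of the cells.

Let $\nu,\nu'$ be probability measures on $H$ with generating supports, and let $\Omega=\supp\nu\times\supp\nu'$. Consider a $3\times3$ grid, with cell $ij$ in row $i$ and column $j$. A \emph{line} is a row or a column. For $\omega=(s,t)\in\Omega$, put $\sgn_\omega(\ell)=\langle s,t\rangle$ if $\ell$ is the third column, and $\sgn_\omega(\ell)=1$ for the five other lines. The game $G(\nu,\nu')$ has the following $2+13|\Omega|$ questions:
\begin{itemize}
\item $PX$ and $PZ$, with answers in $H$;
\item $(\omega,c)$, for $\omega\in\Omega$ and a cell $c\notin\{11,22\}$, with answers in $\{-1,1\}$;
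\item $(\omega,\ell)$, for $\omega\in\Omega$ and a line $\ell$, whose four answers are the families of signs $(b_c)_{c\in\ell}$ with product $\sgn_\omega(\ell)$.
\end{itemize}
Given $\omega=(s,t)$, each cell $c$ has a question $x(\omega,c)$, and an answer $a$ to it determines a sign $\theta_{\omega,c}(a)$:
\[\big(x(\omega,c),\,\theta_{\omega,c}(a)\big)=\begin{cases}(PX,\langle s,a\rangle)&\text{if }c=11,\\(PZ,\langle t,a\rangle)&\text{if }c=22,\\((\omega,c),a)&\text{otherwise.}\end{cases}\]

With probability $\frac38$, the referee draws $\omega$ from $\nu\otimes\nu'$ and, independently and uniformly, one of the $18$ pairs $(c,\ell)$ with $c\in\ell$. The referee asks $x(\omega,c)$ and $(\omega,\ell)$, and accepts the answers $a$ and $b$ if $\theta_{\omega,c}(a)=b_c$. (The two questions determine $\omega$, $c$ and $\ell$, so this is a well-defined predicate.) With probability $\frac5{16}$ each, the referee asks $(PX,PX)$ or $(PZ,PZ)$ and accepts equal answers. Synchronous strategies never lose these last rounds, whose only purpose is the normalization
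\begin{equation}\label{eq:weights}
\mu(PX)=\mu(PZ)=\frac5{16}+\frac12\cdot\frac38\cdot\frac2{18}=\frac13.
\end{equation}

\begin{proposition}\label{prop:game}
The game $G(\nu,\nu')$ has a Pauli strategy of value $1$. Every synchronous strategy of value $1-\varepsilon$ is $2^{15}\kappa(\nu)\kappa(\nu')\varepsilon$-close to a Pauli strategy.
\end{proposition}
\begin{proof}
For the first assertion take $\cN=M_{2^N}(\C)$. Given $\omega=(s,t)$, write $u=\sigma^X(s)$ and $v=\sigma^Z(t)$, and fill the grid with the self-adjoint unitaries
\[\begin{array}{|c|c|c|}\hline
u\otimes1&1\otimes u&u\otimes u\\\hline
1\otimes v&v\otimes1&v\otimes v\\\hline
u\otimes v&v\otimes u&uv\otimes vu\\\hline
\end{array}\]
Since $uv=\langle s,t\rangle vu$, the entries on each line $\ell$ commute and have product $\sgn_\omega(\ell)$. Answer $(\omega,\ell)$ with their joint spectral projections, and $(\omega,c)$ with the spectral projections of the entry in $c$. The entries in cells $11$ and $22$ are $\sum_a\langle s,a\rangle\tau^X_a\otimes1$ and $\sum_a\langle t,a\rangle\tau^Z_a\otimes1$. So the two signs compared by the referee always come from the same unitary, and the value is $1$.

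Now let $(p^x_a)$ have value $1-\varepsilon$, and let $U,V,\Delta$ be attached to $(p^{PX},p^{PZ})$. Write $\varepsilon_{\omega,c,\ell}$ for the probability of losing given $(\omega,c,\ell)$. As each pair $(c,\ell)$ is tested with probability $\frac1{48}$,
\begin{equation}\label{eq:loss}
\int\sum_{\ell}\sum_{c\in\ell}\varepsilon_{\omega,c,\ell}\,d(\nu\otimes\nu')(\omega)=48\varepsilon.
\end{equation}
Fix $\omega=(s,t)$ and consider the self-adjoint unitaries
\[O_c=\sum_a\theta_{\omega,c}(a)\,p^{x(\omega,c)}_a,\qquad O^\ell_c=\sum_bb_c\,p^{(\omega,\ell)}_b\quad(c\in\ell).\]
Then $O_{11}=U(s)$, $O_{22}=V(t)$ and $\|O_c-O^\ell_c\|_2^2=2-2\tau(O_cO^\ell_c)=4\varepsilon_{\omega,c,\ell}$. If $c,c',c''$ are the cells of $\ell$ in any order, then $O^\ell_c=\sgn_\omega(\ell)O^\ell_{c'}O^\ell_{c''}$, so
\[\|O_c-\sgn_\omega(\ell)O_{c'}O_{c''}\|_2\leq\eta_\ell:=2\sum_{k\in\ell}\sqrt{\varepsilon_{\omega,k,\ell}}.\]
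We now make the usual magic square computation (see \cite{CS} and \cite[Lemma 3.6]{dlS}), in which a substitution along the line $\ell$ costs at most $\eta_\ell$ in $\|\cdot\|_2$:
\begin{align*}
O_{11}O_{22}&\approx(O_{13}O_{12})(O_{12}O_{32})=O_{13}O_{32}&&\text{(row 1, column 2)}\\
&\approx\langle s,t\rangle(O_{23}O_{33})(O_{33}O_{31})=\langle s,t\rangle O_{23}O_{31}&&\text{(column 3, row 3)}\\
&\approx\langle s,t\rangle(O_{22}O_{21})(O_{21}O_{11})=\langle s,t\rangle O_{22}O_{11}&&\text{(row 2, column 1).}
\end{align*}
Each line is used once, so by Cauchy--Schwarz
\[\Delta(s,t)\leq\Big(\sum_\ell\eta_\ell\Big)^2\leq72\sum_\ell\sum_{c\in\ell}\varepsilon_{\omega,c,\ell}.\]
By \eqref{eq:loss} and Lemma~\ref{lem:gap}, the defect of $(p^{PX},p^{PZ})$ is at most $72\cdot48\,\kappa(\nu)\kappa(\nu')\varepsilon$. Corollary~\ref{cor:strategies} finishes the proof, because $9\cdot72\cdot48\leq2^{15}$.
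\end{proof}

\begin{example}\label{ex:codes}
If $\nu$ is the law of a uniformly chosen column of an $N\times k$ generator matrix of a binary $[k,N,d]$ code, then $\kappa(\nu)=k/(2d)$. Two codes with parameters $[k,N,d]$ and $[k',N,d']$ therefore give a game with $O(kk')$ questions and error $O(\frac{kk'}{dd'}\varepsilon)$. These are the bounds of \cite[Example 3.10]{dlS}.
\end{example}

We arrive at de la Salle's theorem. We have added to the statement the existence of a perfect strategy, which shows that the conclusion is not vacuous.

\begin{theorem}\label{thm:main}
For each $N\geq1$ there is a game with at most $470N^2$ questions and with the following properties.
\begin{itemize}
\item Two questions $PX,PZ$ have answer set $(\Z/2\Z)^N$ and $\mu(PX)=\mu(PZ)=\frac13$. All other questions have at most four answers.
\item Some finite-dimensional synchronous strategy has value $1$.
\item Every synchronous strategy of value $1-\varepsilon$, in any tracial von Neumann algebra, is $2^{17}\varepsilon$-close to a synchronous strategy $(\tilde p^x_a)$ in some $(M_{2^N}(\C)\otimes\cN,\tr\otimes\tau')$ with $\tilde p^{PX}_a=\tau^X_a\otimes1_\cN$ and $\tilde p^{PZ}_a=\tau^Z_a\otimes1_\cN$ for all $a\in(\Z/2\Z)^N$.
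\end{itemize}
\end{theorem}
\begin{proof}
Take $G(\nu,\nu)$ with $\nu$ from Lemma~\ref{lem:code}. It has at most $2+13(6N)^2\leq470N^2$ questions. The rest is \eqref{eq:weights} and Proposition~\ref{prop:game}.
\end{proof}

The largest answer set has size $2^N$ when $N\geq2$; for $N=1$ the lines have four answers, as they do in \cite{dlS}. By Example~\ref{ex:codes}, any explicit family of asymptotically good codes makes the games explicit, with other constants.

\subsection{Comparison with earlier work}
To pass from a small defect to Pauli matrices, \cite{dlS} proceeds as follows. The pair $(U,V)$ is turned into an approximate representation of the Heisenberg group. This is dilated to a multiple of the regular representation, and cut down by a spectral projection of an averaged operator (Theorem 1.4 and Lemma 1.6 there). The resulting estimate is an average over the whole group, so a further argument recovers it on the exponentially smaller subgroups that carry $U$ and $V$ (Lemma 1.7). A second cut makes the central element act by $-1$ (Corollary 1.9), and the classification of irreducible representations identifies the result (Lemma 3.7).

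None of these steps occurs here. The Pauli matrices are present from the start, and the estimates are made directly on $U$ and $V$. No operator has to be rounded to a projection either, since the blocks $r_y$ in \eqref{eq:key} are projections already. When $\delta=0$, the argument is just the textbook proof of the finite Stone--von Neumann theorem, in which $U$ identifies all the eigenspaces of $V$ with one of them. What we give up is the generality of the intermediate results of \cite{dlS}, which apply to all finite groups and to unitarily invariant norms, and which the game does not need.

Analyses by swap isometries, such as \cite{MYS,NV}, conclude with closeness up to local isometries, in which the size of the auxiliary space plays no role. Vernooij and Zhao \cite{VZ} prove a general comparison between that notion and a tracial one like Definition~\ref{def:close}, for finite-dimensional maximally entangled strategies. For the Pauli relations, the identity \eqref{eq:key} makes such a comparison unnecessary, and it holds in every tracial von Neumann algebra.

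\end{document}
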